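# Injectivity for Hall algebras of weighted projective lines, and ıHall algebras in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum loop algebra and the ıquantum loop algebra of an arbitrary star-shaped graph embed in the double Hall algebra and the ıHall algebra of the corresponding weighted projective line. This settles conjectures of Schiffmann and of Lu–Ruan in wild type. We then give a presentation and a PBW theorem for the spherical ıHall algebra of a weighted projective curve of any genus. The main tool is a general injectivity criterion: for these loop algebras it suffices to check injectivity on the Drinfeld–Cartan subalgebra.

## 1. Introduction

A *weighted projective curve* $\mathbb X$ over $\mathbb F_q$ consists of a smooth, projective, geometrically connected curve $X$ of genus $g$, distinct rational points $\lambda_1,\dots,\lambda_t$, and weights $p_s\ge2$. Its star-shaped graph has vertex set $I=\{\star\}\cup\{[s,j]:1\le j<p_s\}$. Let $\mathfrak g$ be the Kac–Moody algebra of this graph, and put $v=\sqrt q$. We assume throughout:

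$$t=0,\quad\text{or $X$ has an unmarked rational point.}\tag{$*$}$$

For $g=0$ this says $t\le q$, as is assumed in [BS] and [LR].

**Previous results.** For $g=0$, Schiffmann [S1] mapped a half of the quantum loop algebra $U(L\mathfrak g)$ to the Hall algebra of $\mathbb X$. He proved injectivity when $\mathfrak g$ is of finite or affine type, and conjectured it for all weights [S2, §4.6]. Dou, Jiang and Xiao [DJX] extended his map to a homomorphism $\Xi$ from all of $U(L\mathfrak g)$ to the double Hall algebra.

Lu and Ruan [LR] constructed a homomorphism $\Omega$ from the ıquantum loop algebra $U^\imath(L\mathfrak g)$ to the ıHall algebra. They proved injectivity in type A, and later in finite and affine type [LR2]. They conjectured injectivity for all $\mathfrak g$, and proposed the study of ıHall algebras of elliptic and higher genus curves.

For *ordinary* Hall algebras of unweighted curves, a shuffle description and a presentation are known [SV, NSS]. Lin [Lin] gave a shuffle-like description with weights. Lu and Pan [LP] recently identified $U^\imath(L\mathfrak g)$ with a deformation of the Drinfeld Borel subalgebra of $U(L\mathfrak g)$. To my knowledge, both injectivity conjectures were open in wild type, and no presentation of a spherical ıHall algebra was known for $g>0$.

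**Theorem 1.** *Let $g=0$. For all weights, $\Omega$ and $\Xi$ are injective. Hence they are isomorphisms onto the respective composition algebras.*

Restricting $\Xi$ to Schiffmann's subalgebra gives his conjecture.

**Theorem 2.** *For any genus and any weights, the spherical ıHall algebra $A_{\mathbb X}$ is isomorphic to the algebra $U_{\mathbb X}$ of Definition 2.2, which is given by Hecke, quadratic and cubic relations. It has a filtration whose associated graded space is $\Gamma\otimes\mathcal S$, where $\Gamma$ is its Cartan subalgebra and $\mathcal S$ is the shuffle algebra of the star-shaped quiver with $g$ loops at $\star$.*

In particular, $A_{\mathbb X}$ depends only on $q$, the zeta function of $X$ and the weights. The method also gives the following statement, which does not involve Hall algebras.

**Theorem 3.** *Let $\mathfrak g$ be any simply-laced Kac–Moody algebra. Work over a field of characteristic $0$, with $v$ not a root of unity.*

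1. *A homomorphism out of $U^\imath(L\mathfrak g)$ is injective if the images of the $K_i$, $C$ and $h_{i,m}$ $(m\geq1)$ are algebraically independent.*
2. *A homomorphism out of $U(L\mathfrak g)$, with kernel graded by the root lattice, is injective if the images of the $K_i$ and $h_{i,m}$ $(m\ne0)$ are algebraically independent.*

**Method.** The earlier proofs rely on the structure of tame categories. We instead apply Hankel determinants of Hecke operators to a hypothetical relation. This removes all its lower-order terms. Commutators then shorten what remains to a relation in the Cartan subalgebra. The principle is reminiscent of Galois orders [FO].

The main external inputs are the existence of $\Omega$ and $\Xi$, and the presentations of shuffle algebras in [N, NSS].

## 2. Shuffle symbols and the algebras

Let $k$ be a field of characteristic $0$. Write $\delta(x)=\sum_{n\in\mathbb Z}x^n$, and write $\operatorname{ct}$ for the constant term in all variables.

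### 2.1. Symbols

Fix a finite set $J$ of colours and functions $\zeta_{ab}\in k(x)^\times$. Let $\mathfrak F$ be the free algebra on $e_{a,l}$ $(a\in J,\ l\in\mathbb Z)$, and put $e_a(z)=\sum_l e_{a,l}z^{-l}$. It is graded by $\mathbf n=\sum n_a\alpha_a$. We call $|\mathbf n|=\sum n_a$ the *length*.

Given $\mathbf n$, take variables $z_{a,r}$ $(1\le r\le n_a)$ of colour $a$. Let $R_{\mathbf n}$ be their Laurent polynomial ring, and let $\Lambda_{\mathbf n}$ be its ring of invariants under $\mathfrak S_{\mathbf n}=\prod_a\mathfrak S_{n_a}$. For an ordering $\omega=(y_1,\dots,y_n)$ of the variables, with colours $a_1,\dots,a_n$, set

$$e_\omega=e_{a_1}(y_1)\cdots e_{a_n}(y_n),\qquad \zeta_\omega=\prod_{r<s}\zeta_{a_ra_s}(y_s/y_r).$$

Every element of $\mathfrak F_{\mathbf n}$ has the form $\rho=\operatorname{ct}\sum_\omega f_\omega e_\omega$ with $f_\omega\in R_{\mathbf n}$. This identifies $\mathfrak F_{\mathbf n}$ with the $\mathfrak S_{\mathbf n}$-coinvariants of $\bigoplus_\omega R_{\mathbf n}e_\omega$, so it is a $\Lambda_{\mathbf n}$-module. The *symbol* of $\rho$ is

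$$\operatorname{sym}\rho=\sum_{\sigma\in\mathfrak S_{\mathbf n}}\sigma\Big(\sum_\omega f_\omega\zeta_\omega\Big).$$

The kernel $\mathcal K$ of $\operatorname{sym}$ is a two-sided ideal, and $\mathcal S=\mathfrak F/\mathcal K$ is the *shuffle algebra*. By averaging,

$$\mathcal K_{\mathbf n}=\Big\{\operatorname{ct}\sum f_\omega e_\omega:\ \sum f_\omega\zeta_\omega=0\Big\}.\tag{2.1}$$

Put $\varphi_{ab}(x)=\zeta_{ab}(x)/\zeta_{ba}(1/x)$. By (2.1), $\mathcal K$ depends only on these ratios. Write $\varphi_{ab}(w/z)=\chi'_{ab}(z,w)/\chi_{ab}(z,w)$ with coprime homogeneous polynomials. The length-two part of $\mathcal K$ is spanned by the coefficients of

$$\chi_{ab}(z,w)e_a(z)e_b(w)-\chi'_{ab}(z,w)e_b(w)e_a(z).\tag{2.2}$$

Let $\mathcal Q\subset\mathcal K$ be the ideal they generate.

### 2.2. Two choices of $\zeta$

*Kac–Moody data.* Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix with off-diagonal entries $0$ or $-1$. Let $v\in k^\times$ not be a root of unity. Put

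$$\zeta_{ij}(x)=\frac{1-v^{-a_{ij}}x}{1-x}.$$

*Curve data.* Let $k=\mathbb Q(v)\subset\mathbb R$, and let $Z(x)=P(x)/((1-x)(1-qx))$ be the zeta function of $X$. Take the Kac–Moody data of the star-shaped graph, but multiply $\zeta_{\star\star}$ by $x^{-g}P(x)$. The functional equation of $Z$ gives

$$\varphi_{\star\star}(x)=q^{1-g}\psi(x),\qquad \psi(x):=Z(x)/Z(x/q).$$

In both cases $\varphi_{ij}=\varphi_{ji}$ and $\varphi_{ij}(x)\varphi_{ij}(1/x)=1$. Moreover

$$\varphi_{ij}(x)=\varphi_{ij}(0)\exp\sum_{m\ge1}c_{ij}(m)\frac{x^m}m,$$

where $c_{ij}(m)=v^{ma_{ij}}-v^{-ma_{ij}}$, except that for curve data $c_{\star\star}(m)=(1-q^{-m})\,\#X(\mathbb F_{q^m})$. When $\varphi^{\pm1}$ or $\psi$ multiplies a formal series, it is expanded in nonnegative powers of its displayed argument.

**Theorem 2.1** (Neguţ; Neguţ–Sala–Schiffmann).

(a) *For Kac–Moody data, $\mathcal K$ is generated by $\mathcal Q$ and the Drinfeld–Serre elements. These are the coefficients, for $a_{ij}=-1$, of*

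$$\operatorname{Sym}_{z,w}\big(e_i(z)e_i(w)e_j(u)-(v+v^{-1})e_i(z)e_j(u)e_i(w)+e_j(u)e_i(z)e_i(w)\big).$$

(b) *For curve data, $\mathcal K$ is generated by $\mathcal Q$, by $\mathcal K_{3\alpha_\star}$, and by the spaces $\mathcal K_{2\alpha_i+\alpha_j}$ with $i,j$ adjacent.*

Part (a) is the simply-laced case of the main theorems of [N]. Part (b) is the presentation by quadratic and cubic relations in [NSS, §5], where explicit cubic generators are given. It holds for quiver parameters with $|q_0|<|t_e|<1$. We apply it over $\mathbb C$ to the star-shaped quiver with $g$ loops, with $q_0=q^{-1}$ and $t_e=v^{-1}$ on ordinary edges. On the loops the $t_e$ are inverse Weil numbers, one from each conjugate pair. All $|t_e|$ then equal $q^{-1/2}$.

### 2.3. The algebras

Let $\Gamma=k[K_i^{\pm1},C^{\pm1}][h_{i,m}:i\in I,\ m\ge1]$, and put

$$\Theta_i(z)=\exp\sum_{m\ge1}h_{i,m}\frac{z^{-m}}m,\qquad \kappa_i=\frac{v^{-2}K_i}{v-v^{-1}}.$$

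For curve data, multiply $\kappa_\star$ by $v^gP(1)$. Also set $h_{\star,m}=0$ for the finitely many $m$ with $X(\mathbb F_{q^m})=\emptyset$.

Consider algebras generated by $\Gamma$ and the coefficients of series $B_i(z)=\sum_lB_{i,l}z^{-l}$, in which $K_i$ and $C$ are central and the *Hecke relations* hold:

$$[h_{i,m},B_j(z)]=c_{ij}(m)\,(z^m-C^mz^{-m})\,B_j(z).\tag{2.3}$$

Equivalently,

$$\Theta_i(z)B_j(w)=\varphi_{ij}(w/z)\,\varphi_{ij}(C/zw)^{-1}B_j(w)\Theta_i(z).\tag{2.4}$$

Write $\Gamma B_j=\sum_l\Gamma B_{j,l}$. By (2.3) it is a $\Gamma$-bimodule.

For variables $y_r$ of colours $i_r$, abbreviate $B_{(r)}=B_{i_r}(y_r)$ and

$$\langle rs\rangle=\delta_{i_r,i_s}\,\kappa_{i_s}\,\delta(y_ry_s/C)\,\Theta_{i_s}(y_s).$$

Define *normally ordered products* by

$$\begin{aligned}
{:}B_{(1)}B_{(2)}{:}&=B_{(1)}B_{(2)}-\langle12\rangle,\\
{:}B_{(1)}B_{(2)}B_{(3)}{:}&=B_{(1)}B_{(2)}B_{(3)}-\langle12\rangle B_{(3)}-B_{(1)}\langle23\rangle-\varphi_{i_2i_3}(y_2/y_3)^{-1}\langle13\rangle B_{(2)}.
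\end{aligned}\tag{2.5}$$

Every coefficient here is a finite sum. These are Wick-type formulas; compare the ıHopf product in [LP]. For $\rho=\operatorname{ct}\sum f_\omega e_\omega$, put $\rho(B)=\operatorname{ct}\sum f_\omega B_\omega$ and ${:}\rho{:}=\operatorname{ct}\sum f_\omega\,{:}B_\omega{:}$.

**Definition 2.2.** For curve data, $U_{\mathbb X}$ is generated by $\Gamma$ and the $B_{i,l}$, with $K_i$ and $C$ central, subject to (2.3) and

$${:}\rho{:}=0\qquad\text{for all }\rho\in\mathcal K\text{ of length $2$ or $3$}.\tag{2.6}$$

Thus each identity $\sum f_\omega\zeta_\omega=0$ in two or three variables gives the relation $\sum f_\omega\,{:}B_\omega{:}=0$.

For Kac–Moody data, $U^\imath(L\mathfrak g)$ is the algebra of [LR, Definition 2.4]. Put $h_{i,m}=m(v-v^{-1})H_{i,m}$. Its relations are then (2.3), the length-two case of (2.6), and Serre relations. To see this, note that in the notation of [LR],

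$${:}B_{i,k}B_{i,l}{:}=B_{i,k}B_{i,l}-v^{-2}K_iC^k\Theta_{i,l-k}.$$

We use only one feature of the Serre relations: they give $\rho(B)\in\Gamma B_j$ for each Drinfeld–Serre element $\rho$ of degree $2\alpha_i+\alpha_j$.

Finally, $U(L\mathfrak g)$ is the quantum loop algebra with zero central charge [DJX, §3.4]. It has generators $x^\pm_{i,l}$, $K_i^{\pm1}$ and $h_{i,m}$ $(m\neq0)$, with the usual Drinfeld relations.

## 3. The symbol theorem

Return to general $J$ and $\zeta$, and let $\tau$ be an involution of $J$. Let $A$ be an algebra containing a commutative domain $\Gamma$ and elements $B_{a,l}$. Let $C\in\Gamma^\times$ be central in $A$. Assume the following.

**(H1)** For each $a$ there is an automorphism $\sigma_a$ of $\Gamma[u^{\pm1}]$, fixing $k$, $u$ and $C$, with $B_a(u)\gamma=\sigma_a(\gamma)B_a(u)$ for $\gamma\in\Gamma$.

**(H2)** For some $m_0\geq 1$, all $m\ge m_0$ and all $a$, there is $d_{a,m}\in\Gamma$ with

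$$[d_{a,m},B_b(z)]=(\delta_{b,a}z^m-\delta_{b,\tau a}C^mz^{-m})B_b(z).$$

**(H3)** There are series $T_b(w)\in\Gamma[[w^{\pm1}]]$, none annihilated by a nonzero element of $\Gamma[w^{\pm1}]$, with

$$\chi_{ab}(z,w)B_a(z)B_b(w)-\chi'_{ab}(z,w)B_b(w)B_a(z)=\delta_{a,\tau b}\,\delta(zw/C)\,T_b(w).$$

Evaluate $\Gamma\otimes\mathfrak F$ in $A$ by $\gamma\otimes\rho\mapsto\gamma\rho(B)$.

**Theorem 3.1.** *Let $\rho=\sum_{\mathbf n}\rho_{\mathbf n}\in\Gamma\otimes\mathfrak F$ evaluate to $0$. Suppose all degrees $\mathbf n$ occurring in $\rho$ have the same value of $\mathbf n-\tau\mathbf n$. If $\mathbf n$ has maximal length among them, then $\rho_{\mathbf n}\in\Gamma\otimes\mathcal K_{\mathbf n}$.*

*Proof.* **Step 1: if $Q\in\Gamma[y_1^{\pm1},\dots,y_n^{\pm1}]$ and $QB_\omega=0$, then $Q=0$.**

We use induction on $n$. The case $n=0$ is the inclusion $\Gamma\subset A$.

Suppose $n>0$ and $Q\ne0$. Write $B_\omega=B_b(y_1)Y$ and put $a=\tau b$. Set

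$$G=\prod_{s\ge2}(uy_s-C)\,\chi_{a,a_s}(u,y_s),$$

and define $G'$ in the same way with $\chi'$. The factors $uy_s-C$ kill the right side of (H3), so $GB_a(u)Y=G'YB_a(u)$. One more use of (H3) gives

$$G\chi_{ab}(u,y_1)B_a(u)B_\omega-G'\chi'_{ab}(u,y_1)B_\omega B_a(u)=\delta(uy_1/C)\,G\,T_b(y_1)Y.$$

Multiply on the left by $Q\,\sigma_a(Q)$. The left side vanishes, because $QB_\omega=0$ and $\sigma_a(Q)B_a(u)B_\omega=B_a(u)QB_\omega=0$. Hence

$$Q_1T_b(y_1)Y=0,\qquad\text{where } Q_1=\big(Q\,\sigma_a(Q)\,G\big)\big|_{u=C/y_1}.$$

Since $\sigma_a$ fixes $uy_1-C$, it induces an automorphism after the substitution $u=C/y_1$. So all three factors of $Q_1$ are nonzero. By (H3), some coefficient of $Q_1T_b(y_1)$ with respect to $y_1$ is a nonzero element of $\Gamma[y_2^{\pm1},\dots,y_n^{\pm1}]$. It annihilates $Y$, contrary to the induction hypothesis.

**Step 2: removing the other terms.** Write $\rho_{\mathbf n}=\operatorname{ct}\sum f_\omega e_\omega$ with $f_\omega\in\Gamma\otimes R_{\mathbf n}$. We find $0\neq\Delta\in\Gamma\otimes\Lambda_{\mathbf n}$ such that

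$$\operatorname{ct}\Big(\Delta f\sum_\omega f_\omega B_\omega\Big)=0\qquad\text{for all }f\in k[C^{\pm1}]\otimes\Lambda_{\mathbf n}.\tag{3.1}$$

Let $\mathcal D$ be the polynomial ring over $k[C^{\pm1}]$ in symbols $D_{a,m}$ $(m\ge m_0)$. It acts on $A$, with $D_{a,m}$ acting by $\operatorname{ad}d_{a,m}$. On a series $\gamma B_\omega$ of degree $\mathbf n'$, an element $D\in\mathcal D$ acts as multiplication by $\pi_{\mathbf n'}(D)$. Here $\pi_{\mathbf n'}$ is the ring homomorphism given by

$$\pi_{\mathbf n'}(D_{a,m})=\sum_{r\le n'_a}z_{a,r}^m-\sum_{r\le n'_{\tau a}}(C/z_{\tau a,r})^m.$$

Put $N_a=n_a+n_{\tau a}$. Let $\mathbf x_a$ be the list of the $N_a$ distinct elements $z_{a,r}$ and $C/z_{\tau a,r}$. Let $V_a$ be their Vandermonde determinant and $\epsilon_a$ their product. For a partition $\nu$ with at most $N_a$ parts, put

$$\mathcal H_{a,\nu}=\det\big(D_{a,\,m_0+\nu_r+N_a-r+s-1}\big)_{1\le r,s\le N_a}.$$

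An empty determinant is $1$. Under $\pi_{\mathbf n}$, this matrix factors as a generalized Vandermonde matrix, times a diagonal matrix of signs, times a Vandermonde matrix. Therefore

$$\pi_{\mathbf n}(\mathcal H_{a,\nu})=\pm V_a^2\,\epsilon_a^{m_0}\,s_\nu(\mathbf x_a),$$

where $s_\nu$ is the Schur polynomial. The same factorization shows that $\pi_{\mathbf n'}(\mathcal H_{a,\nu})=0$ if $n'_a+n'_{\tau a}<N_a$.

Every other degree $\mathbf n'$ occurring in $\rho$ satisfies this inequality for some $a$, by our assumptions. Hence the ideal $\mathfrak a\subset\mathcal D$ generated by all products $\prod_a\mathcal H_{a,\nu(a)}$ kills the evaluations of all the other terms of $\rho$.

Put $\Delta=\prod_aV_a^2\epsilon_a^{m_0}$. Then $\pi_{\mathbf n}(\mathfrak a)=\Delta\Lambda'$, where $\Lambda'$ is the ring generated by $\pi_{\mathbf n}(\mathcal D)$ and the symmetric polynomials in each list $\mathbf x_a$. To obtain (3.1), it remains to show that $\Lambda_{\mathbf n}\subset\Lambda'$.

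For $m\ge m_0$ we have

$$2\sum_rz_{a,r}^m=\pi_{\mathbf n}(D_{a,m})+\sum_{x\in\mathbf x_a}x^m\in\Lambda'.$$

As functions of $m\in\mathbb Z$, these power sums satisfy the linear recursion with characteristic polynomial $\prod_{x\in\mathbf x_a}(T-x)$. Its coefficients lie in $\Lambda'$. Its constant term is a unit of $\Lambda'$, since $\epsilon_a\epsilon_{\tau a}=C^{N_a}$. So $\Lambda'$ contains the power sums for all $m\in\mathbb Z$, and these generate $\Lambda_{\mathbf n}$.

**Step 3: extracting the symbol.** Choose a nonzero $G_0\in k[C^{\pm1}]\otimes\Lambda_{\mathbf n}$ such that every $G_0/\zeta_\omega$ is a Laurent polynomial divisible by $(yy'-C)\chi(y,y')$, for every pair of distinct variables $y,y'$. Here $\chi$ carries the colours of $y$ and $y'$.

By (H3), the series

$$W=(G_0/\zeta_\omega)B_\omega$$

does not change when two neighbours in $\omega$ are exchanged. Thus $W$ is independent of $\omega$, and so it is $\mathfrak S_{\mathbf n}$-invariant.

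Choose $0\ne\eta\in\Lambda_{\mathbf n}$ with $\eta\zeta_\omega\in R_{\mathbf n}$ for all $\omega$. Then $\eta G_0B_\omega=(\eta\zeta_\omega)W$. Replace $f$ by $\eta G_0f$ in (3.1), and sum over $\mathfrak S_{\mathbf n}$. This gives

$$\operatorname{ct}\big(f\cdot\Delta\,(\eta\operatorname{sym}\rho_{\mathbf n})\,W\big)=0\qquad\text{for all }f\in\Lambda_{\mathbf n}.$$

An invariant series that pairs to zero with every invariant $f$ is zero. Therefore $\Delta(\eta\operatorname{sym}\rho_{\mathbf n})(G_0/\zeta_\omega)$ annihilates $B_\omega$. By Step 1, $\operatorname{sym}\rho_{\mathbf n}=0$. ∎

Now let $U$ be generated by an image of $\Gamma$ and elements $B_{a,l}$ satisfying the relation in (H1). Suppose $U$ is graded by $\deg\Gamma=0$ and $\deg B_{a,l}=\alpha_a-\alpha_{\tau a}$. This grading is trivial when $\tau=\mathrm{id}$. Let $F_n\subset U$ be the left $\Gamma$-span of the words of length at most $n$, and put $F_{-1}=0$.

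**Corollary 3.2.** *Suppose $\mathcal K$ is generated by homogeneous elements $\rho$ with $\rho(B)\in F_{n-1}$, where $n$ is the length of $\rho$. Let $U\to A$ be a homomorphism with graded kernel, such that $\Gamma$ embeds in $A$ and (H1)–(H3) hold in $A$. Then $U\to A$ is injective, and $F_n/F_{n-1}\cong\bigoplus_{|\mathbf n|=n}\Gamma\otimes\mathcal S_{\mathbf n}$.*

*Proof.* By (H1), $F_mF_n\subset F_{m+n}$. So every element of $\Gamma\otimes\mathcal K$ of length $n$ evaluates into $F_{n-1}$. By Theorem 3.1, a homogeneous element of the kernel lying in $F_n$ therefore lies in $F_{n-1}$. Descending, it is zero. Theorem 3.1 also shows that an element of length $n$ which evaluates into $F_{n-1}$ belongs to $\Gamma\otimes\mathcal K$. ∎

**Lemma 3.3.** *Take Kac–Moody or curve data. Let $A$ contain the algebra $\Gamma$ of §2.3, with $K_i$ and $C$ central. If (2.3) and the length-two case of (2.6) hold in $A$, then (H1)–(H3) hold with $\tau=\mathrm{id}$.*

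*Proof.* For (H1), take $\sigma_j(h_{i,m})=h_{i,m}-c_{ij}(m)(u^m-C^mu^{-m})$.

For (H2), it suffices that the matrix $\big(c_{ij}(m)/(v^m-v^{-m})\big)$ be invertible for large $m$. For Kac–Moody data it is $v^m+v^{-m}$ minus the adjacency matrix, and the numbers $v^m+v^{-m}$ are distinct. For curve data its diagonal entries tend to infinity, while its other entries are constant.

The relation in (H3) holds with

$$T_i(w)=\kappa_i\big(\chi_{ii}(C/w,w)\Theta_i(w)-\chi'_{ii}(C/w,w)\Theta_i(C/w)\big).$$

Suppose $QT_i=0$ with $Q\ne0$. Then $Q\,\chi_{ii}(C/w,w)\Theta_i(w)$ is a Laurent polynomial. This is impossible: for large $N$, its coefficient of $w^{-N}$ is of degree exactly one in the last variable $h_{i,m}$ that it involves. ∎

**Proof of Theorem 3.** Replace the target by the image. Part 1 follows from Lemma 3.3, Theorem 2.1(a) and Corollary 3.2.

For part 2, take $J=I\sqcup\bar I$, with $\tau$ exchanging the two copies. Take $C=1$ and $\Gamma=k[K_i^{\pm1}][h_{i,m}:m\ne0]$. Put

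$$B_{i,l}=x^+_{i,l},\qquad B_{\bar i,l}=x^-_{i,-l},\qquad \zeta_{\bar i\bar j}=\zeta_{ij},\qquad\zeta_{i\bar j}=\zeta_{\bar ij}=1.$$

The Drinfeld relations say that conjugation by $K_i$ rescales each $B_a(z)$, and that

$$[h_{i,m},B_j(z)]=\tfrac{[ma_{ij}]}m\,z^mB_j(z),\qquad[h_{i,m},B_{\bar j}(z)]=-\tfrac{[ma_{ij}]}m\,z^{-m}B_{\bar j}(z).$$

As in Lemma 3.3, this gives (H1) and (H2). The quadratic Drinfeld relations give the relation in (H3). Up to a nonzero scalar and $w\mapsto w^{-1}$, the series $T_b$ is the difference of the two Cartan currents. It has no annihilator, by the argument of Lemma 3.3.

The shuffle algebra of $J$ is the tensor square of that of $I$. So $\mathcal K$ is generated by two copies of the elements in Theorem 2.1(a), which evaluate to $0$, and by the commutators $[e_{i,k},e_{\bar j,l}]$, which evaluate into $F_0$. Corollary 3.2 applies. ∎

## 4. Hall algebras, and the proof of Theorem 1

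Let $\operatorname{coh}\mathbb X$ be the hereditary category of coherent sheaves on the root stack defined by the weights, that is, of parabolic coherent sheaves. Pullback embeds $\operatorname{coh}X$ in it, preserving $\operatorname{Hom}$ and $\operatorname{Ext}^1$. At $\lambda_s$ there is a divisor $\mu_s$ with $p_s\mu_s=\lambda_s$. The pushforward of $\mathcal O(n\mu_s)$ to $X$ is $\mathcal O(\lfloor n/p_s\rfloor\lambda_s)$.

The torsion sheaves at a closed point form a *tube*. At $\lambda_s$ the tube is the category of nilpotent representations of the cyclic quiver with $p_s$ vertices. Write $\langle\,,\rangle$ for the Euler form and $(\,,)$ for its symmetrization.

By [LR, Propositions 3.6 and 3.9], the ıHall algebra is free over its central torus $\mathbb T=\bigoplus_\alpha kK_\alpha$, with basis the isomorphism classes $[M]$. Its product is

$$[M][N]=v^{-\langle M,N\rangle}\sum_{f:M\to N}K_{\operatorname{im}f}\ \operatorname*{Av}_{\xi\in\operatorname{Ext}^1(\ker f,\operatorname{coker}f)}[M_\xi].\tag{4.1}$$

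Here $M_\xi$ is the middle term of $\xi$, and $\operatorname{Av}$ is the average. The term $f=0$ is the ordinary twisted Hall product, which we denote by $[M]\circ[N]$.

As usual for spherical algebras, we take classes $\alpha$ modulo $\operatorname{Pic}^0X$. Thus $\mathbb T=k[K_i^{\pm1},C^{\pm1}]$, and $K_L=K_\star C^{\deg L}$ for $L\in\operatorname{Pic}X$. Define

$$B_\star(z)=\frac1{1-q}\sum_{L\in\operatorname{Pic}X}[L]\,z^{-\deg L},\qquad\Theta_\star(z)=\sum_{D\ge0}[\mathcal O_D]\,(vz)^{-\deg D},$$

where $D$ runs over the effective divisors of $X$. The **spherical ıHall algebra** $A_{\mathbb X}$ is generated by $\mathbb T$, the coefficients of these two series, and the simple sheaves at the marked points.

We use the following known results.

**(K1)** The simple sheaves at $\lambda_s$, with their torus elements, generate the universal ıquantum group of type $\widehat{\mathfrak{sl}}_{p_s}$ [LW2]. Its Drinfeld generators [LW1] define $B_{[s,j],l}$ and $h_{[s,j],m}$, as in [LR, §§5.1, 6.1]. The $h_{[s,j],m}$ are algebraically independent over the torus, since their leading terms are the imaginary root vectors of Beck's PBW basis ([LW1], [Be, BCP]; see also [LP, Theorem A]).

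**(K2)** $B_{[s,1],0}=[\mathcal O(\mu_s)/\mathcal O]/(1-q)$, and $B_{[s,1],-1}$ is a unit of $\mathbb T$ times $[\mathcal O(\lambda_s)/\mathcal O(\mu_s)]$ [LR, §5.1 and Corollary 5.3].

**(K3)** For $g=0$, all these elements satisfy the relations of $U^\imath(L\mathfrak g)$. This defines the surjection $\Omega:U^\imath(L\mathfrak g)\to A_{\mathbb X}$ [LR, Theorem 6.2 and Corollary 6.3].

Distinct tubes commute, and the torsion sheaves span the tensor product over $\mathbb T$ of the algebras of the tubes. The algebra of a tube of $X$ is commutative, because duality reverses (4.1) and fixes every isomorphism class.

The series $\Theta_\star$ is a product over closed points $\mathfrak p$. Taking logarithms gives

$$h_{\star,m}=\sum_{\deg\mathfrak p\,\mid\,m}h_{\mathfrak p,m},$$

where $h_{\mathfrak p,m}$ belongs to the algebra of the tube at $\mathfrak p$.

**Lemma 4.1.** *In every genus, the elements $h_{i,m}$ commute and define an embedding $\Gamma\hookrightarrow A_{\mathbb X}$.*

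*Proof.* Only the summand $h_{\lambda_s,m}$ of $h_{\star,m}$ can fail to commute with the tube at $\lambda_s$. This summand and this tube are the same as in genus $0$. So commutativity follows from (K3).

Let $\mathfrak p$ be unmarked. The terms of maximal length in (4.1) are given by $\circ$. The classes $[\mathcal O_{r\mathfrak p}]$, $r\ge1$, are algebraically independent in the classical Hall algebra [M, III.2–3]. Hence they are algebraically independent over $\mathbb T$ here, and so are the $h_{\mathfrak p,m}$.

Let $h'_m$ be the contribution of the unmarked points to $h_{\star,m}$. By $(*)$, it is a nonempty sum whenever $X(\mathbb F_{q^m})\ne\emptyset$. These $h'_m$ are therefore independent central variables over the algebra of the marked tubes. The latter algebra contains $h_{\star,m}-h'_m$ and all $h_{[s,j],m}$. Now apply (K1). ∎

**Proof of Theorem 1.** The map $\Omega$ is injective by Lemma 4.1 and Theorem 3(1).

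For $\Xi$ the central charge is zero, so we work modulo $K_\delta-1$, where $\delta$ is the class of an unmarked rational point. The double Hall algebra then has the triangular decomposition

$$\mathbf H^+\otimes\mathbb C[K_i^{\pm1}:i\in I]\otimes\mathbf H^-.$$

We need the following features of the construction in [DJX, §5].

- The map $\Xi$ respects the root lattice grading and sends $K_i$ to $K_i$.
- For $m>0$, it sends $h_{[s,j],\pm m}$ to Beck's imaginary root vectors in the copy of $U_v^\pm(\widehat{\mathfrak{sl}}_{p_s})\subset\mathbf H^\pm$ at $\lambda_s$.
- It sends $h_{\star,\pm m}$ to a sum in $\mathbf H^\pm$ over the closed points of degree dividing $m$. The term at an unmarked point $\mathfrak p$ is a nonzero multiple of the $(m/\deg\mathfrak p)$-th power sum in the classical Hall algebra of its tube.

The last paragraph of the proof of Lemma 4.1 shows that the $\Xi(h_{i,\pm m})$ are algebraically independent in $\mathbf H^\pm$. By the triangular decomposition, all the $K_i$ and $\Xi(h_{i,m})$ are algebraically independent. Theorem 3(2) applies. ∎

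## 5. Relations in arbitrary genus

We now verify the relations of $U_{\mathbb X}$ in $A_{\mathbb X}$. Abbreviate $E=B_\star$, $\Theta=\Theta_\star$, $\zeta=\zeta_{\star\star}$ and $\varphi=\varphi_{\star\star}$.

### 5.1. Local relations

**Lemma 5.1.** *The relations (2.3) and the length-two relations (2.6) hold for all pairs $(i,j)\ne(\star,\star)$. If $i\ne\star$, every Drinfeld–Serre element $\rho$ of degree $2\alpha_i+\alpha_j$ satisfies $\rho(B)\in\Gamma B_j$.*

*Proof.* Let $\mathbb Y$ be the projective line with a single marked point of weight $p_s$. Relations not involving $B_\star$ reduce to statements in one tube, as in Lemma 4.1. They follow from (K3) for $\mathbb Y$.

Each remaining relation is linear in $B_\star$, and its other factors come from a single marked tube, say at $\lambda_s$. Fix $L\in\operatorname{Pic}^0X$. For $n\in\mathbb Z$ and $T$ in this tube, consider the assignment

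$$[\mathcal O_{\mathbb Y}(n\mu_s)\oplus T]\longmapsto[L(n\mu_s)\oplus T].$$

It is a homomorphism of bimodules over the algebra of the tube. Indeed, when one factor in (4.1) is supported at $\lambda_s$, all maps, kernels, cokernels and extensions are computed over the completed local ring. They do not change the other factor away from $\lambda_s$. The completed local ring, with its root of the uniformizer, is the same for $\mathbb X$ and $\mathbb Y$.

The sum of these homomorphisms over $L\in\operatorname{Pic}^0X$ sends $B_{\star,l}$ to $B_{\star,l}$. So it transports the relations (K3). ∎

### 5.2. The Hecke relation at $\star$

Let $L\in\operatorname{Pic}X$ and $D\geq0$. Both $\operatorname{Ext}^1(\mathcal O_D,L)$ and $\operatorname{Hom}(L,\mathcal O_D)$ are free $\mathcal O_D$-modules of rank one. For $0\le D'\le D$, each contains $\#\mathcal O_{D'}^\times$ elements whose annihilator is the ideal of $D'$. Such an extension has middle term $L(D')\oplus\mathcal O_{D-D'}$. Such a map has kernel $L(-D')$ and cokernel $\mathcal O_{D-D'}$. By (4.1),

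$$\begin{aligned}
[\mathcal O_D][L]&=v^{-\deg D}\sum_{D'}\#\mathcal O_{D'}^\times\,[L(D')\oplus\mathcal O_{D-D'}],\\
[L][\mathcal O_D]&=v^{-\deg D}\sum_{D'}\#\mathcal O_{D'}^\times\,C^{\deg D'}[L(-D')\oplus\mathcal O_{D-D'}].
\end{aligned}$$

We also have $[L]\circ[\mathcal O_D]=v^{-\deg D}[L\oplus\mathcal O_D]$, and the Euler product gives $\sum_{D'}\#\mathcal O_{D'}^\times(x/q)^{\deg D'}=\psi(x)$. Summing over $L$ and $D$,

$$\begin{aligned}
\Theta(z)E(w)&=\Theta(z)\circ E(w)=\psi(w/z)\,E(w)\circ\Theta(z),\\
E(w)\Theta(z)&=\psi(C/zw)\,E(w)\circ\Theta(z).
\end{aligned}\tag{5.1}$$

This proves (2.4) for $(\star,\star)$.

### 5.3. Contractions

For a line bundle $L$ on $\mathbb X$, put

$$\partial_L[M]=v^{-\langle L,M\rangle}\sum_{f:L\hookrightarrow M}[\operatorname{coker}f].$$

For a vector bundle $V$ and any sheaf $N$, we have

$$[L][V]=[L]\circ[V]+K_L\,\partial_L[V],\tag{5.2}$$

$$\partial_L([V]\circ[N])=\partial_L[V]\circ[N]+v^{-(L,V)}[V]\circ\partial_L[N].\tag{5.3}$$

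Formula (5.2) is immediate from (4.1).

Formula (5.3) is a case of Green's formula [G], and can be checked directly. In an extension $0\to N\to M_\xi\to V\to0$, an injection $L\to M_\xi$ either lands in $N$ or induces an injection $L\to V$. For a fixed $L\hookrightarrow N$, the cokernel is a uniformly distributed extension of $V$ by $N/L$. A fixed $L\hookrightarrow V$ has on average $q^{\langle L,N\rangle}$ lifts, and their cokernels are uniformly distributed extensions of $V/L$ by $N$. Both assertions follow from the long exact sequences. Collecting the powers of $v$ gives (5.3).

Give the span of the classes $[M]$ the positive definite form

$$([M]\,|\,[N])=\delta_{[M],[N]}\,v^{-\langle M,M\rangle}\#\operatorname{Aut}M.$$

Riedtmann's formula says that $(y\circ[L]\,|\,y')=(y\,|\,\partial_Ly')$. Define

$$\partial_l=-\frac{v^{1-g}}{P(1)}\sum_{L\in\operatorname{Pic}^lX}\partial_L,$$

and recall that $\#\operatorname{Pic}^lX=P(1)$. Up to a nonzero scalar, $\partial_l$ is adjoint to $y\mapsto y\circ B_{\star,l}$.

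Nonzero maps from $L$ to line bundles on $X$, up to isomorphism, correspond to effective divisors. So Riemann–Roch and (5.2) give

$$\partial_lE(z)=z^{-l}\Theta(z),\qquad B_{\star,l}\,[V]=B_{\star,l}\circ[V]+\kappa_\star C^l\partial_l[V].\tag{5.4}$$

**Lemma 5.2.** *The relations (2.6) hold in degrees $2\alpha_\star$ and $3\alpha_\star$.*

*Proof.* Put $E^\circ_\omega=E(y_1)\circ\dots\circ E(y_n)$. We have $(L,L')=2-2g$ for line bundles on $X$. Hence (5.1), (5.3) and (5.4) give

$$\partial_lE^\circ_\omega=\sum_sy_s^{-l}\prod_{r<s}\varphi(y_r/y_s)^{-1}\ \Theta(y_s)\circ E^\circ_{\omega\setminus y_s}.\tag{5.5}$$

Comparing (5.4) and (5.5) with (2.5), we find that ${:}B_\omega{:}=E^\circ_\omega$ for $n=2,3$.

It remains to show that $\sum f_\omega\zeta_\omega=0$ implies $\xi:=\operatorname{ct}\sum f_\omega E^\circ_\omega=0$. This is the constant-term argument of [SV]. We use induction on $n$, the case $n=1$ being trivial. For a fixed variable $y$,

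$$\zeta_\omega=\zeta_{\omega\setminus y}\prod_{y'\ne y}\zeta(y'/y)\prod_{y'\text{ before }y}\varphi(y'/y)^{-1}.$$

The middle product does not depend on $\omega$. Therefore

$$\sum_\omega f_\omega\prod_{y'\text{ before }y}\varphi(y'/y)^{-1}\,\zeta_{\omega\setminus y}=0.$$

Each coefficient of the expansion in $y^{-1}$ is an identity of the same kind in $n-1$ variables. By (5.5) and induction, $\partial_l\xi=0$ for all $l$. Adjointness gives $(\xi|\xi)=0$, so $\xi=0$. ∎

All Hecke relations and all length-two relations now hold. By Lemmas 3.3 and 4.1, Theorem 3.1 applies to $A_{\mathbb X}$.

## 6. The mixed cubic relations

### 6.1. Their lower-order terms are forced

**Lemma 6.1.** *If $\rho\in\mathcal Q$ has length three, then ${:}\rho{:}=0$ in $A_{\mathbb X}$.*

*Proof.* By (2.5) and (2.4),

$$\begin{aligned}
{:}B_{(1)}B_{(2)}B_{(3)}{:}&=B_{(1)}\,{:}B_{(2)}B_{(3)}{:}-\langle12\rangle B_{(3)}-\varphi_{i_2i_3}(y_2/y_3)^{-1}\langle13\rangle B_{(2)}\\
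&={:}B_{(1)}B_{(2)}{:}\,B_{(3)}-B_{(1)}\langle23\rangle-\varphi_{i_1i_2}(y_1/y_2)^{-1}B_{(2)}\langle13\rangle.
\end{aligned}$$

Use the first line for a relation (2.2) in the last two positions, and the second line for one in the first two positions. The first terms cancel by the length-two relation. The other terms cancel because $\chi_{ij}(z,w)\varphi_{ij}(z/w)^{-1}=\chi'_{ij}(z,w)$ and $\chi'_{ij}(z,w)\varphi_{ij}(w/z)^{-1}=\chi_{ij}(z,w)$. ∎

**Lemma 6.2.** *Let $i,j$ be adjacent, $\mathbf n=2\alpha_i+\alpha_j$ and $\rho\in\mathcal K_{\mathbf n}$. If $\rho(B)\in\Gamma B_j$, then ${:}\rho{:}=0$.*

*Proof.* Let $z,w$ have colour $i$, and let $u$ have colour $j$. For $m\in\mathbb Z$ put $f_m=z^m+w^m-(v^m+v^{-m})u^m$. We first show that $f_m$ acts nilpotently on $\mathcal K_{\mathbf n}/\mathcal Q_{\mathbf n}$.

Let $M=\bigoplus_\omega R_{\mathbf n}e_\omega$. Let $M'$ be the submodule generated by the relations (2.2) in neighbouring positions, and let $M''$ be the kernel of $e_\omega\mapsto\zeta_\omega$. By (2.1), the finitely generated $R_{\mathbf n}$-module $M''/M'$ maps $\Lambda_{\mathbf n}$-linearly onto $\mathcal K_{\mathbf n}/\mathcal Q_{\mathbf n}$.

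At a geometric point of $\operatorname{Spec}R_{\mathbf n}$, draw an arrow $y\to y'$ between distinct variables whenever $\chi(y,y')=0$. Suppose there is no oriented cycle, and choose an ordering $\omega_0$ in which all arrows point forward. Exchanging inverted neighbours shows that $M/M'$ is locally generated by $e_{\omega_0}$. Since $\zeta_{\omega_0}\ne0$, the module $M''/M'$ vanishes at this point.

There are no cycles of length two, because $\chi$ and $\chi'$ are coprime. A cycle of length three passes through $u$, and so forces $\{z,w\}=\{v^{-1}u,vu\}$. Thus $f_m$ vanishes on the support of $M''/M'$. The Nullstellensatz gives the nilpotence.

Take $m\ge m_0$, and put $d=d_{i,m}-(v^m+v^{-m})d_{j,m}$ as in (H2). Then

$$[d,{:}B_\omega{:}]=(f_m-C^mf_{-m})\,{:}B_\omega{:}.$$

For the contraction terms, this holds because $\delta(zw/C)$ annihilates $z^m+w^m-C^m(z^{-m}+w^{-m})$. By Lemma 6.1, a power of $\operatorname{ad}d$ therefore kills ${:}\rho{:}$.

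By hypothesis and (2.5), ${:}\rho{:}=\operatorname{ct}(fB_j(u))$ for some $f\in\Gamma[u^{\pm1}]$. Such an $f$ is unique, by Theorem 3.1 in length one. The operator $\operatorname{ad}d$ multiplies $f$ by $-(v^m+v^{-m})(u^m-C^mu^{-m})\neq0$. Hence $f=0$. ∎

### 6.2. The remaining global relation

**Lemma 6.3.** *If $j=[s,1]$ and $\rho\in\mathcal K_{2\alpha_\star+\alpha_j}$, then ${:}\rho{:}=0$ in $A_{\mathbb X}$.*

*Proof.* Write $\lambda=\lambda_s$ and $\mu=\mu_s$.

*Reduction.* Put $e'(z)=e_\star(z)e_{j,0}-ve_{j,0}e_\star(z)$. By (2.2), modulo $\mathcal Q$ each word $e_{j,l}e_{\star,k}$ is a combination of a coefficient of $e'$ and words of colour pattern $\star j$. So modulo $\mathcal Q$ we have $\rho=\rho_0+\rho_1$, where $\rho_0$ is a combination of words of pattern $\star\star j$ and

$$\rho_1=\operatorname{ct}\big(f(z,w)\,e_\star(z)e'(w)+f'(z,w)\,e'(w)e_\star(z)\big).$$

Put $x=w/z$, $a=f\zeta(x)$ and $b=f'\zeta(1/x)$. Let a bar denote the exchange of $z$ and $w$. The coefficient of $z^{-k}$ in $e'(z)$ has symbol $(1-q)z^{k+1}/(z-u)$. Hence

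$$\frac{(z-u)(w-u)}{1-q}\operatorname{sym}\rho_1=w\big(a(z-vu)+b(vz-u)\big)+z\big(\bar a(w-vu)+\bar b(vw-u)\big).$$

This is a polynomial of degree at most one in $u$. The corresponding expression for $\rho_0$ is $(z-vu)(w-vu)$ times a Laurent polynomial in $u$. Their sum is zero, so both are zero.

It follows that $\rho_0\in\sum_l\mathcal K_{2\alpha_\star}e_{j,l}\subset\mathcal Q$. Setting $u=w/v$ and $u=vz$ in the display gives

$$\begin{aligned}
(1-x)a+(v-v^{-1})\bar b+(v-x/v)b&=0,\\
(v-v^{-1})xa+(1-x)\bar b+(v-x/v)\bar a&=0.
\end{aligned}\tag{6.1}$$

By Lemmas 6.1 and 6.2, it suffices to prove that $\rho_1(B)\in\Gamma B_j$.

*The rank two part.* By (K2) and (4.1), $e'(z)$ evaluates to

$$E'(z)=\frac1{1-q}\sum_{L\in\operatorname{Pic}X}[L(\mu)]\,z^{-\deg L}.$$

We show that the following element is zero:

$$\xi=\operatorname{ct}\big(f\,E(z)\circ E'(w)+f'\,E'(w)\circ E(z)\big).$$

Define $\partial'_l$ like $\partial_l$, with $L(\mu)$ in place of $L$. Define $\Theta^+$, $\Theta^-$ and $\Theta'$ from $\Theta$ by replacing the local summand $\mathcal O_{r\lambda}$ $(r\ge0)$ of each $\mathcal O_D$ with, respectively,

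$$T_r^+=\mathcal O(r\lambda+\mu)/\mathcal O,\qquad T_r^-=\mathcal O((r+1)\lambda)/\mathcal O(\mu),\qquad\mathcal O(r\lambda+\mu)/\mathcal O(\mu).$$

The count that gave (5.4) gives

$$\partial_lE'(z)=z^{-l}\Theta^+(z),\qquad\partial'_lE(z)=z^{-l-1}\Theta^-(z),\qquad\partial'_lE'(z)=z^{-l}\Theta'(z).$$

Write $\approx$ for equality after discarding all sheaves with nonzero torsion. Let $\psi_0=\psi(x)(1-x)/(1-x/q)$ be the Euler product of $\psi$ without its factor at $\lambda$. Put $\beta=(v-v^{-1})/(1-x)$. Expanding in powers of $x$, we have

$$\begin{aligned}
\Theta(z)\circ E'(w)&\approx\psi_0\,E'(w),&\qquad\Theta^+(z)\circ E(w)&\approx\psi_0\beta\,E'(w),\\
\Theta'(z)\circ E(w)&\approx\psi_0\,E(w),&\Theta^-(z)\circ E'(w)&\approx\psi_0\beta\,wE(w).
\end{aligned}$$

Away from $\lambda$, this is the computation of §5.2. At $\lambda$, only $r=0$ contributes in the left column: for $r>0$ the torsion sheaf has the wrong socle to give a torsion-free extension. In the right column the local $\operatorname{Ext}^1$ is a cyclic module of length $r+1$. Exactly its generators give torsion-free extensions, namely $L(r\lambda+\mu)$ and $L((r+1)\lambda)$ respectively. Each $r$ thus contributes the coefficient $v^{-r}v^{r+1}(1-q^{-1})=v-v^{-1}$.

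For $L,L'\in\operatorname{Pic}X$ we have $(L,L'(\mu))=1-2g$. Also $[V]\circ[T]\approx0$ for every bundle $V$ and nonzero torsion sheaf $T$. Apply (5.3), exchanging $z$ and $w$ in the terms containing $w^{-l}$. We get

$$\begin{aligned}
\partial_l\xi&\approx\operatorname{ct}\ z^{-l}\big[\psi_0(f+\beta\bar f')+v^{2g-1}f'\big]E'(w),\\
\partial'_l\xi&\approx\operatorname{ct}\ z^{-l}\big[\psi_0(\beta xf+\bar f')+v^{2g-1}\bar f\,\big]E(w).
\end{aligned}$$

Multiplying the two brackets by $q^{1-g}(1-x/q)\zeta(1/x)$ gives the left sides of (6.1). So both brackets vanish.

The element $\xi$ is a combination of $\circ$-products of line bundles with coefficients of $E$ or $E'$ on the right. Adjointness now gives $(\xi|\xi)=0$, so $\xi=0$.

*The rank zero part.* By (5.2), $\rho_1(B)=\rho_1(B)-\xi$ is a $\mathbb T$-linear combination of coefficients of $\Theta^+$ and $\Theta^-$. Put $S=T_0^+$ and $S'=T_0^-$. Formula (4.1) gives, as in the proof of [LR, Lemma A.4],

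$$\begin{aligned}
[S][\mathcal O_{r\lambda}]-q^{-1}[\mathcal O_{r\lambda}][S]&=(1-q^{-1})\big([T_r^+]+qK_S[T^-_{r-1}]\big),\\
[\mathcal O_{r\lambda}][S']-q^{-1}[S'][\mathcal O_{r\lambda}]&=(1-q^{-1})\big([T_r^-]+qK_{S'}[T^+_{r-1}]\big).
\end{aligned}$$

The last terms are omitted when $r=0$. Consequently

$$\begin{aligned}
[S]\Theta(z)-q^{-1}\Theta(z)[S]&=(1-q^{-1})\big(\Theta^+(z)+vz^{-1}K_S\Theta^-(z)\big),\\
\Theta(z)[S']-q^{-1}[S']\Theta(z)&=(1-q^{-1})\big(\Theta^-(z)+vz^{-1}K_{S'}\Theta^+(z)\big).
\end{aligned}$$

By (K2), the left sides have coefficients in $\Gamma B_j$. By induction on the power of $z^{-1}$, so do $\Theta^+$ and $\Theta^-$. Hence $\rho_1(B)\in\Gamma B_j$. ∎

### 6.3. Proof of Theorem 2

Let $i\ne\star$ be adjacent to $j$. The space $\mathcal K_{2\alpha_i+\alpha_j}$ does not depend on $\zeta_{\star\star}$. By Theorem 2.1(a), it is spanned modulo $\mathcal Q$ by Drinfeld–Serre elements. So (2.6) holds in this degree, by Lemmas 5.1, 6.1 and 6.2.

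It holds in degree $2\alpha_\star+\alpha_{[s,1]}$ by Lemma 6.3, and in degree $3\alpha_\star$ by Lemma 5.2. In every other degree of length three, $\mathcal K=\mathcal Q$ by Theorem 2.1(b), and Lemma 6.1 applies.

Together with §5, this gives a homomorphism $U_{\mathbb X}\to A_{\mathbb X}$. It is surjective by (K1).

By Theorem 2.1(b), $\mathcal K$ is generated in lengths two and three. For such a generator $\rho$ of length $n$, the relation ${:}\rho{:}=0$ gives $\rho(B)\in F_{n-2}$ in $U_{\mathbb X}$. Lemmas 3.3 and 4.1 supply the remaining hypotheses of Corollary 3.2. Therefore $U_{\mathbb X}\cong A_{\mathbb X}$, and $\bigoplus_nF_n/F_{n-1}\cong\Gamma\otimes\mathcal S$. ∎
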